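\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Cay}{\operatorname{Cay}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Closed and Borel image characterizations]{Closed and Borel Image Characterizations of Groups via Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
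\subjclass[2020]{37B15, 20F65, 03E15, 12L10}
\keywords{Cellular automata; closed image property; Borel complexity; locally finite groups; virtually free groups; equational compactness}

\begin{document}

\begin{abstract}
We prove that, over every group that is not locally finite, every infinite alphabet carries a cellular automaton with dense non-Borel image, and every infinite-dimensional vector space carries injective linear cellular automata whose dense images exceed any given Borel rank. We determine the memory sets for which this happens and the exact conditions under which all images are Borel. We then classify the pairs $(G,R)$ of a group and a ring for which all algebraic cellular automata have closed image. The answer depends only on whether $G$ is locally finite, locally virtually cyclic, locally virtually free, or none of these, and all four classes are distinguished by fields. These results strengthen Yang's closed image characterization of locally finite groups.
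\end{abstract}

\maketitle

\section{Introduction}

A cellular automaton on a group $G$ with alphabet $A$ is a self-map of $A^G$ that applies one local rule, read on a finite memory set, at every site. It is \emph{linear} if $A$ is a vector space and the rule is linear. It is \emph{algebraic} over a ring $R$ if $A\subset R^n$ is defined by finitely many polynomial equations and the rule is polynomial. Closedness of the image in the prodiscrete topology is what turns density into surjectivity, and it is known in four basic situations: for finite alphabets, by compactness; for finite-dimensional linear alphabets \cite[Theorem 8.8.1]{CAG2}; for algebraic automata over uncountable algebraically closed fields \cite{Gromov}, \cite[Theorem 1.1]{CCalg}; and for all alphabets when $G$ is locally finite \cite[Proposition 6.1]{CClin}.

Ceccherini-Silberstein and Coornaert found non-closed images for infinite and infinite-dimensional alphabets over non-periodic groups \cite{CClin}, and for an algebraic automaton on $\mathbb R^{\Z}$ \cite{CCalg}. Yang \cite{Yang} recently showed that every non-locally finite group admits a non-closed image over every infinite alphabet, and a linear one over every infinite-dimensional vector space. The parallel questions on reversibility were settled by Yang \cite{YangRev} and Castillo-Ramirez \cite{CR}. Yang's theorem suggests two further problems.

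\begin{problem}\label{prob:far}
How far from closed can the image be, and for which memory sets?
\end{problem}

\begin{problem}\label{prob:alg}
For which groups $G$ and rings $R$ do all algebraic cellular automata have closed image? Is local finiteness still the only property of $G$ that matters?
\end{problem}

We solve both. Say that $B\subset 2^\N$ \emph{reduces} to a subset $X$ of a topological space $Y$ if $B=\varphi^{-1}(X)$ for some continuous $\varphi\colon 2^\N\to Y$.

\begin{theorem}[Images of maximal complexity]\label{thm:wild}
Let $M$ be a finite subset of a group $G$ such that $\langle M^{-1}M\rangle$ is infinite. Let $A$ be an infinite set and $V$ an infinite-dimensional vector space over any field.
\begin{enumerate}
\item Every analytic set $B\subset2^\N$ reduces to the image of some cellular automaton on $A^G$ with memory set $M$ and dense image. In particular, this image can be non-Borel.
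\item Every Borel set $B\subset2^\N$ reduces to the image of some injective linear cellular automaton on $V^G$ with memory set $M$ and dense image.
\item If $\dim V$ is uncountable, some injective linear cellular automaton on $V^G$ with memory set $M$ has dense non-Borel image.
\end{enumerate}
If instead $\langle M^{-1}M\rangle$ is finite, every cellular automaton with memory set $M$ has closed image.
\end{theorem}

A set $M$ as above exists exactly when $G$ is not locally finite, so Yang's theorem follows by taking any non-closed Borel set $B$. For countable $G$ and $A$ all images are analytic, and (a) gives a complete analytic one. The next result shows that (b) and (c) are optimal too.

\begin{theorem}[Borel image characterization]\label{thm:borel}
Let $G$ be a non-locally finite group, $A$ a set, and $V$ a vector space.
\begin{enumerate}
\item All cellular automata on $A^G$ have Borel image if and only if $A$ is finite.
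\item All injective ones have Borel image if and only if $A$ is finite, or $A$ and $G$ are both countable.
\item All linear cellular automata on $V^G$ have Borel image if and only if $\dim V$ is finite, or $\dim V$ and $G$ are both countable. The same holds for injective linear automata.
\end{enumerate}
\end{theorem}

For Problem~\ref{prob:alg}, define the \emph{type} of a group by
\[
t(G)=\begin{cases}
0&\text{if $G$ is locally finite,}\\
1&\text{if $G$ is locally virtually cyclic but not locally finite,}\\
2&\text{if $G$ is locally virtually free but not locally virtually cyclic,}\\
3&\text{otherwise.}
\end{cases}
\]
A periodic group has type $0$ or $3$. Rings have an identity but need not be commutative. A ring is \emph{countably compact} if a countable system of polynomial equations over it has a solution whenever each finite subsystem does. This is the countable form of Mycielski's equational compactness \cite{Myc}.

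\begin{theorem}[Closed image classification]\label{thm:class}
Every ring $R$ has a \emph{level} $\ell(R)\in\{0,1,2,3\}$ with the following properties.
\begin{enumerate}
\item For every group $G$, all algebraic cellular automata over $R$ on $G$ have closed image if and only if $t(G)\le \ell(R)$. If $t(G)>\ell(R)$, there is a counterexample with alphabet $R^n$ and a local rule of degree at most three.
\item $\ell(R)=3$ if and only if $R$ is countably compact.
\item Each of the four levels is attained by a field of characteristic zero.
\end{enumerate}
\end{theorem}

Thus algebraic automata over suitable fields characterize the locally finite, the locally virtually cyclic, and the locally virtually free groups.

\begin{corollary}\label{cor:fields}
Let $K$ be a countably infinite field, the field $\mathbb R$, or a non-archimedean local field. Then $G$ is locally finite if and only if all algebraic cellular automata over $K$ on $G$ have closed image.
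\end{corollary}

This includes $\overline\Q$ and $\overline{\mathbb F}_p$, so the uncountability assumption in \cite[Theorem 1.1]{CCalg} is needed over every non-locally finite group.

Here is how the proofs work. For Theorem~\ref{thm:wild} we use Yang's idea of assigning the $n$-th step of a ray to the $n$-th coordinate of a direct sum. Yang applies it to one recursion, which already gives an injective automaton (see \cite[Section 4]{CR}). We apply it to an arbitrary map of sequence spaces, and then obtain complicated maps from trees and from iterated limits. Outside the setting of automata, it is known that continuous homomorphisms of Polish groups have Borel images of unbounded rank; see \cite{Hjorth,Lupini}, and \cite{LupiniNA} for non-archimedean operator ranges.

For Theorem~\ref{thm:class}, the target configuration is used to switch equations on and off. A single automaton then simulates every system of equations that can be drawn on a Cayley graph with bounded overlap. Khukhro's theorem on minors \cite{Khukhro} shows that this captures all systems unless $G$ is locally virtually free. The fields of levels $1$ and $2$ are built by amalgamating fields along trees. The use of de Franchis' theorem to control a graph coded in a field is borrowed from \cite{MPSS}. We finish with an explicit example on the Grigorchuk group.

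\section{Preliminaries}

\subsection{Cellular automata and reductions}

We work in ZFC, and $0\in\N$. Alphabets are discrete and products carry the product topology. A cellular automaton $\tau\colon A^G\to (A')^G$ with memory set $M\neq\varnothing$ has the form
\[
\tau(x)(g)=\mu\bigl((x(gm))_{m\in M}\bigr),\qquad \mu\colon A^M\to A'.
\]
Borel sets are the members of the $\sigma$-algebra generated by the open sets. If $X$ is Borel in any space, the sets reducing to $X$ have Borel ranks bounded by a countable ordinal. Indeed, this property holds for open sets and survives complements and countable unions. We use \cite{Kechris} for standard descriptive set theory, including the existence of non-Borel analytic sets and of Borel sets of every countable rank.

\subsection{The coset decomposition}

Part (a) below is a slight refinement of \cite[Proposition 6.1]{CClin}.

\begin{proposition}\label{prop:cosets}
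Let $\tau\colon A^G\to A^G$ have memory set $M$, and put $H=\langle M^{-1}M\rangle$.
\begin{enumerate}
\item If $H$ is finite, then $\im\tau$ is closed.
\item If $G$ is uncountable and $\im\tau$ is not closed, then $\im\tau$ is not Borel.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $m\in M$. If $C\in G/H$ and $g\in Cm^{-1}$, then $gM\subset C$. So $\tau$ is a product of maps $A^C\to A^{Cm^{-1}}$, and $\im\tau=\prod_C X_C$, where the sets $X_C\subset A^{Cm^{-1}}$ are translates of one another. If $H$ is finite, the factors are discrete, which proves (a).

In (b), $H$ is countable, $\Lambda=G/H$ is uncountable, and no $X_C$ is closed. Let $\overline\N=\N\cup\{\infty\}$ be the one-point compactification. By metrizability, there are continuous maps $\overline\N\to A^{Cm^{-1}}$ pulling $X_C$ back to $\N$. It therefore suffices to show that $\N^\Lambda$ lacks the Baire property in $\overline\N^\Lambda$.

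Otherwise there are a nonempty open set $O$ and dense open sets $O_n$ such that $O\cap\bigcap_nO_n$ is contained in $\N^\Lambda$ or disjoint from it. Every nonempty open set contains a cylinder prescribing values in $\N$ at finitely many coordinates. Choose a decreasing sequence of such cylinders, the $n$-th inside $O\cap O_n$. Their intersection prescribes only countably many coordinates, so it meets both $\N^\Lambda$ and its complement. This is a contradiction.
\end{proof}

\subsection{Rays and minors in Cayley graphs}

For a finite symmetric generating set $S$ of $H$, the graph $\Cay(H,S)$ joins $h$ to $hs$ for $s\in S$. If $H$ is infinite, this graph contains a ray by K\"onig's lemma \cite[Chapter 8]{Diestel}. We also need the following result.

\begin{theorem}[Khukhro \cite{Khukhro}]\label{thm:khukhro}
A finitely generated group $H$ that is not virtually free has a finite generating set $S$ such that every finite graph $\Delta$ is a minor of $\Cay(H,S)$. That is, the vertices of $\Delta$ can be represented by disjoint finite connected \emph{branch sets}, with adjacent vertices represented by adjacent sets.
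\end{theorem}

\section{The direct-sum construction}\label{sec:tracks}

Assume that $\langle M^{-1}M\rangle$ is infinite. A ray in its Cayley graph for the generating set $M^{-1}M$ gives distinct elements $p_n\in G$ and elements $a_n,b_n\in M$ with $p_{n+1}=p_na_n^{-1}b_n$. Put $q_n=p_na_n^{-1}$, so that
\begin{equation}\label{eq:ray}
q_na_n=p_n,\qquad q_nb_n=p_{n+1}.
\end{equation}
The map $n\mapsto q_n$ is finite-to-one, since $p_n\in q_nM$.

Let $U_n$ and $W_n$ be sets with base points denoted by $0$, and let $f_n\colon U_n\times U_{n+1}\to W_n$ satisfy $f_n(0,0)=0$. Define
\[
f\colon\prod_nU_n\longrightarrow\prod_nW_n,\qquad f(u)_n=f_n(u_n,u_{n+1}).
\]
Let $U=\bigoplus_n U_n$ and $W=\bigoplus_n W_n$ be the sets of finitely supported sequences. The formula
\[
\tau_f(x)_n(g)=f_n\bigl(x_n(ga_n),\,x_{n+1}(gb_n)\bigr)
\]
defines a cellular automaton $\tau_f\colon U^G\to W^G$ with memory set $M$. Its values have finite support because $M$ is finite. It is linear if the $f_n$ are.

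\begin{lemma}[Transfer along a ray]\label{lem:tracks}
If $f$ is injective, so is $\tau_f$. If $f$ has dense image, so does $\tau_f$. Every set reducing to $\im f$ reduces to $\im\tau_f$.
\end{lemma}

\begin{proof}
For $h\in G$, define the \emph{tracks} of $x\in U^G$ and $y\in W^G$ by
\[
x^h=(x_n(hp_n))_n,\qquad y^h=(y_n(hq_n))_n.
\]
By \eqref{eq:ray},
\begin{equation}\label{eq:tracks}
\tau_f(x)^h=f(x^h).
\end{equation}
A configuration is determined by its tracks, which gives the first assertion. Moreover, any family of tracks, of which all but finitely many are zero, comes from a configuration. This is because a track visits each site only finitely often.

Suppose that $\im f$ is dense, and fix $y\in W^G$ and a finite set $\Omega\subset G$. The condition $\tau_f(x)|_\Omega=y|_\Omega$ says that
\[
f(x^h)_n=y_n(hq_n)\qquad\text{whenever }hq_n\in\Omega.
\]
For each $h$ these are finitely many requirements, and they can be met by density. For all but finitely many $h$, all their right-hand sides vanish, and we take $x^h=0$. Hence $\im\tau_f$ is dense.

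Finally, for $w\in\prod_n W_n$ let $\iota(w)\in W^G$ have track $w$ at $1_G$ and all other tracks zero. Each value $\iota(w)(g)$ depends on finitely many $w_n$, so $\iota$ is continuous. By \eqref{eq:tracks}, $\iota^{-1}(\im\tau_f)=\im f$.
\end{proof}

\section{The complexity of the image}

\subsection{Analytic sets}

\begin{proof}[Proof of Theorem~\ref{thm:wild}\textup{(a)}]
We may assume that $B$ is dense: embed $2^\N$ in itself as a closed nowhere dense set, and add the complement of that set to the copy of $B$. Write $B$ as the projection of a closed set $C\subset2^\N\times\N^\N$. Let $T_n$ be the set of restrictions $(s,t)$ of elements of $C$ to $\{0,\dots,n\}$.

Take $U_n=T_n\times\{0,1\}$, with any base point whose last entry is $0$. Take $W_n=\{0,1,*\}$, with base point $*$. Set
\[
f_n\bigl((s,t,\epsilon),(s',t',\epsilon')\bigr)=
\begin{cases}
s(n)&\text{if $\epsilon=1$ and $(s',t')$ extends $(s,t)$,}\\
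*&\text{otherwise.}
\end{cases}
\]
Since $C$ is closed, $\im f\cap2^\N=B$. To realize a given finite word over $\{0,1,*\}$, choose a point of $B$ matching its digits and put $\epsilon=0$ at its stars. Thus $\im f$ is dense.

By Lemma~\ref{lem:tracks}, $\tau_f$ has dense image and $B$ reduces to that image. The sets $U$ and $W$ are countable, so $U\times A$ and $W\times A$ are both in bijection with $A$. Fix $m\in M$ and let $\sigma$ be the bijection of $A^G$ given by $\sigma(x)(g)=x(gm)$. Then $\tau_f\times\sigma$ is the required automaton.
\end{proof}

\subsection{Iterated limits}

Fix a field $K$ and put $E=\bigoplus_{n\in\N}K$.

\begin{lemma}\label{lem:limits}
Every Borel set $B\subset 2^\N$ reduces to the image of an injective continuous linear map $F\colon E^I\to K^\N$ with dense image, for some nonempty countable set $I$.
\end{lemma}

\begin{proof}
Write $\one$ for a constant family of ones and $\chi_B$ for the characteristic function of $B$. Call $B$ \emph{representable} if there are countable sets $I,J$, an injective continuous linear map $F\colon E^I\to K^J$, and a continuous map $\varphi\colon2^\N\to K^J$ such that
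\[
\one\notin\im F,\qquad K\one+\im F\text{ is dense},\qquad
\varphi(z)-\chi_B(z)\one\in\im F\quad(z\in2^\N).
\]
Then $\varphi^{-1}(\im F)$ is the complement of $B$. A clopen set is representable, with $I$ empty, $J$ a point, and $\varphi=\chi_B$.

Suppose that $\chi_{B_i}\to\chi_B$ pointwise and that $B_i$ is represented by $(I_i,J_i,F_i,\varphi_i)$. Define $\varphi=(\varphi_i)_i$ and
\[
F\colon E\times\prod_iE^{I_i}\longrightarrow\prod_iK^{J_i},\qquad
F\bigl(e,(u_i)_i\bigr)=\bigl(e_i\one+F_i(u_i)\bigr)_i.
\]
Since $\one\notin\im F_i$, the value of $F$ determines each $e_i$, and then each $u_i$. So $F$ is injective. A preimage of $\one$ would have $e_i=1$ for all $i$, which is impossible in $E$. The image of $F$ is dense, because any finitely many $e_i$ can be chosen freely. Finally, the sequence $e_i=\chi_{B_i}(z)-\chi_B(z)$ belongs to $E$, whence $\varphi(z)-\chi_B(z)\one\in\im F$. Thus $B$ is representable.

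By the monotone class theorem, all Borel sets are representable. Apply the preceding step once more to the constant sequence $B_i=2^\N\setminus B$. The resulting $F$ has dense image, its index set $I$ is nonempty, and its index set $J$ is countably infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}\textup{(b)} and \textup{(c)}]
Take $F$ from Lemma~\ref{lem:limits}. By continuity, there are nonempty finite sets $I_0\subset I_1\subset\cdots$ with union $I$ such that $F(v)_n=F_n(v|_{I_n})$ for linear forms $F_n$. Put
\[
U_n=E^{I_n},\qquad W_n=K\times U_n,\qquad f_n(u,u')=\bigl(F_n(u),\,u'|_{I_n}-u\bigr).
\]
The second components of $f(u)$ all vanish exactly when $u=(v|_{I_n})_n$ for some $v\in E^I$, and then the first components form $F(v)$. Hence $f$ is injective and $B$ reduces to $\im f$.

To prescribe finitely many coordinates of $f(u)$, first choose $u$ recursively so that the second components are correct. Then add a sequence $(v|_{I_n})_n$ that corrects the first components, using the density of $\im F$. So $\im f$ is dense. Now apply Lemma~\ref{lem:tracks}. The spaces $U$ and $W$ have countable dimension, so $U\oplus V\cong V\cong W\oplus V$. The automaton $\tau_f\times\sigma$, with $\sigma(x)(g)=x(gm)$ on $V^G$, proves (b).

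For (c), write $V=\bigoplus_{\alpha<\omega_1}V_\alpha$ with every $V_\alpha$ infinite-dimensional. By (b), choose $\tau_\alpha$ on $V_\alpha^G$ for a Borel set of rank greater than $\alpha$. Let $\tau$ be defined by the direct sum of their local rules. It is injective. Its image is dense, since a pattern on a finite set involves only finitely many $\alpha$. As $\im\tau\cap V_\alpha^G=\im\tau_\alpha$, sets of unbounded rank reduce to $\im\tau$, which is therefore not Borel.
\end{proof}

The last sentence of Theorem~\ref{thm:wild} is Proposition~\ref{prop:cosets}(a).

\subsection{The upper bound and the characterization}

The next statement needs no assumption on the field, so $V^G$ need not be separable.

\begin{proposition}\label{prop:upper}
If $G$ is countably infinite and $\dim V$ is countable, every linear cellular automaton $\tau$ on $V^G$ has Borel image.
\end{proposition}

\begin{proof}
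Enumerate $G$, and identify $V^n$ with the patterns on its first $n$ elements. Let $\pi\colon V^{n+1}\to V^n$ be restriction. For $y\in V^G$, let $X_n^0(y)\subset V^n$ be the solution set of those finitely many equations $\tau(x)(g)=y(g)$ for which $gM$ lies among the first $n$ elements. Define
\[
X_n^{\beta+1}(y)=\pi\bigl(X_{n+1}^\beta(y)\bigr),\qquad
X_n^\lambda(y)=\bigcap_{\beta<\lambda}X_n^\beta(y)\quad(\lambda\text{ a limit ordinal}).
\]
By induction, these sets decrease with $\beta$, and $X_n^\beta(y)$ is empty or a coset of the subspace $X_n^\beta(0)$. A decreasing chain of subspaces of $V^n$ has only countably many strict steps. So there is $\alpha<\omega_1$ with $X_n^{\alpha+1}(0)=X_n^\alpha(0)$ for all $n$.

We claim that $y\in\im\tau$ if and only if all $X_n^\alpha(y)$ are nonempty. The restrictions of a preimage belong to every $X_n^\beta(y)$. Conversely, if all $X_n^\alpha(y)$ are nonempty, then $X_n^{\alpha+1}(y)\subset X_n^\alpha(y)$ are cosets of the same subspace, hence equal. So $\pi$ maps $X_{n+1}^\alpha(y)$ onto $X_n^\alpha(y)$, and successive lifting gives a preimage.

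Write $V$ as an increasing union of finite-dimensional subspaces $V_j$. For a finite-dimensional subspace $L\subset V^n$, put
\[
Y(n,\beta,L)=\{y:X_n^\beta(y)\cap L\ne\varnothing\}.
\]
The set $Y(n,0,L)$ is clopen, and
\[
Y(n,\beta+1,L)=\bigcup_jY(n+1,\beta,L\times V_j),\qquad
Y(n,\lambda,L)=\bigcap_{\beta<\lambda}Y(n,\beta,L).
\]
The second identity holds because decreasing chains of affine subspaces of $L$ stabilize. Thus these sets are Borel for countable $\beta$, and so is $\im\tau=\bigcap_n\bigcup_jY(n,\alpha,V_j^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Images are closed for finite alphabets and for finite-dimensional linear alphabets. Part (a) then follows from Theorem~\ref{thm:wild}(a).

In (c), the countable case is Proposition~\ref{prop:upper}. If $\dim V$ is uncountable, apply Theorem~\ref{thm:wild}(c). If $\dim V$ is infinite and $G$ is uncountable, combine Theorem~\ref{thm:wild}(b) with Proposition~\ref{prop:cosets}(b). Both counterexamples are injective.

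In (b), the countable case is the Lusin--Souslin theorem that injective continuous images of Polish spaces in Polish spaces are Borel \cite[Theorem 15.1]{Kechris}. For the remaining infinite cases, view $A$ as an $\mathbb F_2$-vector space of dimension $|A|$ and use (c).
\end{proof}

\section{Algebraic automata and systems of equations}\label{sec:systems}

\subsection{Obstructions and their layouts}

Fix a ring $R$. A \emph{polynomial} is an expression built from variables and constants by addition and multiplication. A \emph{system} is a countable set of equations $f=a$, with $f$ a polynomial and $a\in R$. It is an \emph{obstruction} if it has no solution although it is \emph{finitely solvable}, meaning that each finite subsystem has a solution.

A system is \emph{elementary} if its equations have the forms $x=a$, $x+y-z=0$, and $xy-z=0$. Every system can be made elementary by introducing a variable for each subexpression. This affects neither solvability nor finite solvability, and the number of variables introduced for $f=a$ depends only on the length of $f$.

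\begin{definition}
A \emph{layout} of a system on a graph $X$ assigns to each variable $v$ a nonempty connected set $X_v$ of vertices, subject to two conditions. First, the sets assigned to the variables of any one equation have a common vertex. Second, for some finite $k$, called a \emph{width} of the layout, each vertex belongs to at most $k$ of the sets.
\end{definition}

On trees and paths, layouts are the tree- and path-decompositions of Robertson and Seymour; see \cite[Chapter 12]{Diestel}.

\begin{definition}\label{def:level}
The level $\ell(R)$ is
\begin{itemize}
\item $0$ if some elementary obstruction has a layout on a ray;
\item $1$ if this fails, but one has a layout on the Cayley tree of a finitely generated free group;
\item $2$ if both of these fail, but an obstruction exists;
\item $3$ if there is no obstruction.
\end{itemize}
\end{definition}

With this definition, Theorem~\ref{thm:class}(b) is immediate.

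\subsection{From automata to obstructions}

\begin{proposition}\label{prop:toobs}
If an algebraic cellular automaton $\tau$ over $R$ on $A^G$ has non-closed image, then $\ell(R)<t(G)$.
\end{proposition}

\begin{proof}
Let $M$ be a memory set containing $1_G$, let $H=\langle M\rangle$, and take $y\in\overline{\im\tau}\setminus\im\tau$. For each left coset of $H$, the conditions $x(g)\in A$ and $\tau(x)(g)=y(g)$, with $g$ in that coset, form a finitely solvable system. Different cosets use different variables, so one of these systems is an obstruction. After a translation, its coset is $H$. In particular, $H$ is infinite and $t(G)\geq1$. If $t(G)=3$, we are done.

Make the system elementary. A bounded number of variables is then attached to each element of $H$, and every equation involves only variables attached to some set $hM$. If $t(G)\le2$, then $H$ has a finitely generated free subgroup $F$ of finite index. Write $H=\bigsqcup_{z\in Y}Fz$ with $Y$ finite, and put $\rho(fz)=f$. In the Cayley tree of $F$,
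\[
d\bigl(\rho(fz),\rho(fzm)\bigr)=d\bigl(1,\rho(zm)\bigr)\le r
\qquad(f\in F,\ z\in Y,\ m\in M)
\]
for some constant $r$. Assign the ball of radius $r$ about $\rho(h)$ to each variable attached to $h$. This is a layout, so $\ell(R)\le1$. If $t(G)=1$, then $F\cong\Z$, and folding by $n\mapsto|n|$ gives a layout on a ray. Hence $\ell(R)=0$ in that case.
\end{proof}

\subsection{From obstructions to automata}

\begin{proposition}[Simulation]\label{prop:toaut}
Suppose that an elementary obstruction has a layout on $\Cay(H,S)$ for a finitely generated subgroup $H\le G$. Then, for some $n$, a cellular automaton on $(R^n)^G$ with a polynomial local rule of degree at most three has non-closed image.
\end{proposition}

\begin{proof}
Let $k$ be a width of the layout. For $u\in(R^k)^G$, regard $u_1(g),\dots,u_k(g)$ as registers at $g$. At each $g\in H$, allot distinct registers to the variables $v$ with $g\in X_v$. Let $f_1(u,g),\dots,f_N(u,g)$ list the expressions
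\[
u_a(g),\quad u_a(g)+u_b(g)-u_c(g),\quad u_a(g)u_b(g)-u_c(g),\quad u_a(g)-u_b(gs),
\]
where $1\le a,b,c\le k$ and $s\in S$.

Write each equation of the system in the registers at one common vertex of its variables. For each variable $v$ and each edge inside $X_v$, require the two registers allotted to $v$ to agree. We obtain conditions
\begin{equation}\label{eq:conditions}
f_i(u,g)=r_i(g)\qquad((g,i)\in J),
\end{equation}
for some $J\subset G\times\{1,\dots,N\}$ and $r_i(g)\in R$. Finite solvability ensures that no pair $(g,i)$ receives two different values, and that any finitely many of these conditions can be met. They cannot all be met: since each $X_v$ is connected, a solution would solve the original system.

Pad $u$ with $N-k$ unused registers, and define an automaton with alphabet $R^N\times R^N$ by
\[
\tau(u,e)(g)=\Bigl(\bigl(e_i(g)f_i(u,g)\bigr)_{i},\ e(g)\Bigr).
\]
Put $r_i(g)=0$ for $(g,i)\notin J$, and let $y(g)=\bigl((r_i(g))_i,(\chi_J(g,i))_i\bigr)$. Then $\tau(u,e)(g)=y(g)$ holds exactly when $e(g)=(\chi_J(g,i))_i$ and $u$ satisfies the conditions \eqref{eq:conditions} at $g$. So $y\in\overline{\im\tau}\setminus\im\tau$.
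\end{proof}

\begin{lemma}\label{lem:minor}
Let $H$ be finitely generated and not virtually free, and let $S$ be as in Theorem~\ref{thm:khukhro}. If $R$ has an obstruction, then it has an elementary obstruction with a layout on $\Cay(H,S)$.
\end{lemma}

\begin{proof}
Suppose that no elementary obstruction has such a layout. Let $\Sigma$ be a finitely solvable elementary system in variables $x_0,x_1,\dots$. We show that $\Sigma$ is solvable.

Let $\Sigma_n$ be a copy of the first $n$ equations, in which all variables except $x_0$ are replaced by fresh ones. The system $\Sigma'=\bigcup_n\Sigma_n$ is finitely solvable. Represent the incidence graph between the equations and the fresh variables of $\Sigma_n$ by branch sets in $\Cay(H,S)$. As $H$ is infinite, we can translate these finite arrangements so that they are disjoint for different $n$. Assign to each fresh variable the union of its own branch set and those of the equations containing it. Assign all of $H$ to $x_0$. This is a layout of width $4$, so $\Sigma'$ has a solution.

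If $a_0$ is the value of $x_0$ in that solution, then $\Sigma\cup\{x_0=a_0\}$ is finitely solvable. Repeat the argument with this system and $x_1$, and so on. The resulting values $a_0,a_1,\dots$ satisfy every equation of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(a)}]
If $t(G)\le\ell(R)$, all images are closed by Proposition~\ref{prop:toobs}. Suppose that $t(G)>\ell(R)$. We check the hypothesis of Proposition~\ref{prop:toaut}. If $t(G)=1$, then $\ell(R)=0$, and the Cayley graph of an infinite finitely generated subgroup contains a ray. If $t(G)=2$, then $\ell(R)\le1$, and $G$ contains a nonabelian free group, hence free groups of every finite rank. If $t(G)=3$, use Lemma~\ref{lem:minor}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
We show that $\ell(K)=0$. Consider the following systems, indexed by $n\in\N$:
\[
\begin{array}{ll}
(x-a_n)z_n=1&\text{if }K=\{a_0,a_1,\dots\},\\[2pt]
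x-z_n^2=n&\text{if }K=\mathbb R,\\[2pt]
xx'=1,\quad z_n^{\,l}-\varpi^{-n}x=1&\text{if $K$ is non-archimedean local.}
\end{array}
\]
Here $\varpi$ is a uniformizer and $l$ is a prime different from the residue characteristic. The first two systems are clearly obstructions. The third is finitely solvable by Hensel's lemma, with $x$ a high power of $\varpi$. It has no solution, because for $x\neq0$ and large $n$ the valuation of $1+\varpi^{-n}x$ is $v(x)-n$, which is not always divisible by $l$. After making the systems elementary, assign the whole ray to $x$, and assign a single vertex to all other variables of each original equation, using different vertices for different equations.
\end{proof}

\section{Fields of intermediate level}\label{sec:fields}

We have $\ell(\Q)=0$. Also $\ell(\mathbb C)=3$, by \cite[Theorem 1.1]{CCalg} and Theorem~\ref{thm:class}(a) applied to $\Z^2$. It remains to construct fields of levels $1$ and $2$. All fields in this section have characteristic zero, so an extension is regular exactly when the smaller field is relatively algebraically closed in the larger.

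\subsection{Points on a curve}

Fix $P\in\Q[T]$ of degree $400$ that takes only negative values on $\Q$ and has simple roots, and whose root set $Z\subset\overline\Q$ is preserved by no nontrivial M\"obius transformation. Such a $P$ exists: the conditions on the roots hold on a nonempty Zariski open set, and negativity holds on a nonempty Euclidean open set of real polynomials. Let $C$ be the affine curve $v^2=P(u)$, of genus $199$, and put
\[
D(K)=\{u\in K:P(u)\text{ is a square in }K\}.
\]
Thus $D(\Q)=\varnothing$. For an algebraically closed field $\Omega$ we use two classical results.
\begin{itemize}
\item \emph{De Franchis' theorem} \cite{Lang,KO}: if $F/\Omega$ is finitely generated, then $C(F)\setminus C(\Omega)$ is finite.
\item \emph{Riemann's inequality} \cite[Section 3.11]{Sti}: a function field $F=\Omega(z,u)$ in one variable, with $z,u\notin\Omega$, has genus at most $([F:\Omega(z)]-1)([F:\Omega(u)]-1)$.
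\end{itemize}

\begin{lemma}\label{lem:amalgam}
If $L'$ and $L''$ are linearly disjoint regular extensions of a field $I$, then $C(L'L'')=C(L')\cup C(L'')$.
\end{lemma}

\begin{proof}
Let $a\in C(L'L'')\setminus C(L')$. We may assume that $L''/I$ is finitely generated. Take copies $L'_0,L'_1,\dots$ of $L'$, and let $\Omega$ be an algebraic closure of the fraction field of their tensor product over $I$. Let $F$ be the fraction field of $\Omega\otimes_IL''$. Each $L'_iL''\subset F$ contains a copy $a_i$ of $a$. Since $\Omega\cap L'_iL''=L'_i$, we have $a_i\notin C(\Omega)$. By de Franchis' theorem, $a_i=a_j$ for some $i\ne j$. But $L'_iL''$ and $L'_jL''$ are linearly disjoint over $L''$, so $a_i$, and hence $a$, lies in $C(L'')$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $F$ be a field and let $S\subset F$ have one, two, or three elements, whose pairwise differences are transcendental over $\Q$. For an indeterminate $z$, put $F'=F\bigl(z,\sqrt{P(z+c)}:c\in S\bigr)$. Then
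\[
D(F')=D(F)\cup\{z+c:c\in S\}.
\]
\end{lemma}

\begin{proof}
The polynomials $P(z+c)$ have simple roots and are pairwise coprime. So $m=[F':F(z)]$ equals $2^{|S|}$, also after extension of constants, and $F'/F$ is regular. We may therefore assume that $F=\Omega$ is algebraically closed. By the Riemann--Hurwitz formula, the genus $g$ of $F'$ satisfies
\[
2g-2=-2m+200|S|m<4800.
\]
Let $u\in D(F')\setminus\Omega$ and $n=[F':\Omega(u)]$. Since $P(u)$ is a square, every ramification index of $u$ over a point of $Z$ is even. Thus $2g-2\ge-2n+200n$, and $n\le24$. By Riemann's inequality, $\Omega(z,u)$ has genus at most $7\cdot23<199$. Every intermediate field of $F'/\Omega(z)$ other than $\Omega(z)$ contains a quadratic extension of $\Omega(z)$ of genus at least $199$. Hence $u$ is a rational function of $z$, of degree at most $24$.

By Kummer theory,
\[
P(u)=h^2\prod_{c\in S'}P(z+c)
\]
for some $h\in\Omega(z)$ and $S'\subset S$. The set $S'$ is nonempty because $C$ is not rational. The poles of $P(u)$ have even order, so $u$ maps $Z-c$ into $Z$ for every $c\in S'$.

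Fix $c\in S'$ and put $r(T)=u(T-c)$. Then $r(Z)\subset Z$. So $r$ agrees at $400>48$ points with each of its conjugates under $\operatorname{Aut}(\Omega/\overline\Q)$, and therefore $r\in\overline\Q(T)$. For $c'\in S'$, the function $r$ maps $Z+c-c'$ into $Z$. Hence $c-c'$ is algebraic, and $S'=\{c\}$. It follows that
\[
\Omega\bigl(u,\sqrt{P(u)}\bigr)\subset\Omega\bigl(z,\sqrt{P(z+c)}\bigr).
\]
Both fields have genus $199$, so they are equal by Riemann--Hurwitz. Thus $r$ has degree one and permutes $Z$. It is the identity by the choice of $P$, which means that $u=z+c$.
\end{proof}

\subsection{Marked fields}

Let $\Gamma$ and $\mathcal T$ be one of the following pairs:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Gamma$ is the infinite rooted binary tree, and $\mathcal T$ consists of the ray;
\item $\Gamma$ is the square grid on $\N^2$, and $\mathcal T$ is the class of countable trees.
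\end{enumerate}
Number the vertices of $\Gamma$ by $\N$ in order of distance from the root or origin. Every vertex except $0$ then has one or two smaller neighbours. Let $\Gamma_n$ be the connected subgraph induced on $\{0,\dots,n\}$. Finite binary trees have unbounded path-width, and finite grids have unbounded tree-width \cite{RS}, \cite[Chapter 12]{Diestel}. In other words:
\begin{itemize}
\item[($*$)] For each $k$ there is $N\geq1$ such that one cannot assign nonempty subtrees of any $T\in\mathcal T$ to the vertices of $\Gamma_N$ so that adjacent vertices receive intersecting subtrees and each vertex of $T$ lies in at most $k$ of them.
\end{itemize}

Label the edges $e$ of $\Gamma$ by distinct integers $q_e$. For $n\ge1$, let $X_n(K)$ be the set of $(x_0,\dots,x_n)\in D(K)^{n+1}$ such that $x_v+x_w+q_e\in D(K)$ for every edge $e=vw$ of $\Gamma_n$. We say that such a tuple \emph{starts} at $x_0$.

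\begin{definition}
A \emph{marked field} is a field $K$ together with an equivalence relation $\sim$ on $D(K)$ and a function $\beta\colon D(K)\to\N\setminus\{0\}$, constant on classes, such that:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item for every $n\ge1$, if finitely many tuples in $X_n(K)$ start in distinct classes, then all their entries together form an algebraically independent family over $\Q$;
\item no tuple in $X_{\beta(a)}(K)$ starts at $a$, for any $a\in D(K)$.
\end{enumerate}
A \emph{marked extension} is a field extension with a marking that restricts to the given one.
\end{definition}

The union of a chain of marked extensions is again marked.

\begin{lemma}\label{lem:seed}
There is a marked field $K_0$ with $X_n(K_0)\neq\varnothing$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Take indeterminates $t_{n,v}$ for $n\ge1$ and $0\le v\le n$. Let $\Lambda_n$ consist of the $t_{n,v}$ and the forms $t_{n,v}+t_{n,w}+q_e$ for the edges $e=vw$ of $\Gamma_n$. Put $\Lambda=\bigcup_n\Lambda_n$ and
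\[
K_0=\Q\bigl(\lambda,\sqrt{P(\lambda)}:\lambda\in\Lambda\bigr).
\]
Adjoin the $t_{n,v}$ in lexicographic order. Each step is of the form in Lemma~\ref{lem:step}, with $S$ consisting of $0$ and the elements $t_{n,w}+q_{vw}$ for the smaller neighbours $w$ of $v$. Hence $D(K_0)=\Lambda$. Also $(t_{n,v})_v\in X_n(K_0)$.

Let $x\in X_m(K_0)$ and let $e=vw$ be an edge of $\Gamma_m$. In an element of $\Lambda$, the coefficients of the indeterminates add up to $1$ or $2$. So $x_v$ and $x_w$ are indeterminates. Comparing constant terms, we get $\{x_v,x_w\}=\{t_{n,v},t_{n,w}\}$ for some $n$. By connectedness, $n$ is the same for all edges. Thus $n\ge m$, and $x$ is a rearrangement of $(t_{n,0},\dots,t_{n,m})$. Taking the $\Lambda_n$ as classes and $\beta=n+1$ on $\Lambda_n$ gives a marking.
\end{proof}

\subsection{Amalgamation along a tree}

\begin{proposition}\label{prop:extend}
Let $K$ be marked, and let $\Sigma$ be a finitely solvable system over $K$ with a layout on some $T\in\mathcal T$. Then $\Sigma$ has a solution in a marked extension of $K$.
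\end{proposition}

\begin{proof}
Let the layout $(T_v)$ have width $k$, and take $N$ from ($*$).

\emph{Step 1: an ultrapower.}
Let $(K^*,\sim)$ be the ultrapower of $(K,\sim)$ by a nonprincipal ultrafilter on $\N$. By \L o\'s's theorem, $\Sigma$ has a solution $(\xi_v)$ in $K^*$, and (M1) holds in $K^*$. Call a class of $D(K^*)$ \emph{old} if it contains some $a\in D(K)$, and \emph{new} otherwise. Again by \L o\'s's theorem, no tuple in $X_{\beta(a)}(K^*)$ starts in the old class of $a$.

We claim that a tuple $x\in X_n(K^*)$ starting in a new class is algebraically independent over $K$. Suppose that $Q(x)=0$, where $Q$ is a nonzero polynomial over $K$ with $r$ nonzero coefficients. For any finitely many elements of $D(K)$, the tuple $x$ is a zero of $Q$ that starts outside their classes. So $X_n(K)$ also contains such a zero. Inductively, we find $r+1$ zeros of $Q$ in $X_n(K)$ starting in distinct classes. Their entries generate a field of transcendence degree at most $r+(r+1)n<(r+1)(n+1)$ over $\Q$. This contradicts (M1).

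\emph{Step 2: the amalgam.}
For a vertex $j$ of $T$, let $L_j$ be the relative algebraic closure of $K(\xi_v:j\in T_v)$ in $K^*$. Its transcendence degree over $K$ is at most $k$. For an edge $e=ij$, put $L_e=L_i\cap L_j$. This field is relatively algebraically closed in $K^*$, so $L_i$ and $L_j$ are regular over it.

Let $\mathcal O$ be the colimit of this diagram in commutative rings. Starting from any vertex and adding adjacent vertices one at a time, we obtain $\mathcal O$ by repeatedly tensoring with some $L_j$ over some $L_e$. Regularity is preserved by base change, towers, and unions. Hence $\mathcal O$ is a domain, and its fraction field $L$ is regular over the copy $\tilde L_j$ of each $L_j$. The same applies to every subtree of $T$. The inclusions $L_j\subset K^*$ induce a $K$-algebra homomorphism $\theta\colon\mathcal O\to K^*$.

Since $T_v$ is connected, the copies of $\xi_v$ in the fields $\tilde L_j$, $j\in T_v$, coincide. These elements solve $\Sigma$ in $L$, because each equation can be checked inside one $\tilde L_j$.

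Deleting an edge $e$ splits $T$ into two subtrees, and $\mathcal O$ is the tensor product over $L_e$ of their colimits. So the fields $L',L''$ generated by the $\tilde L_j$ on the two sides are regular and linearly disjoint over the copy $\tilde L_e$ of $L_e$. In particular, $L'\cap L''=\tilde L_e$. For $a\in L$, put $T(a)=\{j:a\in\tilde L_j\}$. We obtain three facts.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $T(a)$ is connected or empty. Indeed, if it meets both sides of $e$, then $a\in\tilde L_e$, so it contains both ends of $e$.
\item Every point of $C(L)$ lies in some $C(\tilde L_j)$. This follows from Lemma~\ref{lem:amalgam} by induction on finite subtrees.
\item If $a,b,a+b+q\in D(L)$ with $q\in\Q$, then $T(a)\cap T(b)\ne\varnothing$. Otherwise, by (i) and (ii), some edge $e$ separates the nonempty subtrees $T(a)$ and $T(b)$. Say $a\in L'$ and $b\in L''$. By (ii), $a+b+q$ lies in $L'$ or $L''$, say in $L'$. Then $b\in L'\cap L''=\tilde L_e$, so $T(b)$ meets both sides of $e$, a contradiction.
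\end{enumerate}

\emph{Step 3: the marking.}
By (ii), $D(L)\subset\mathcal O$, and $\theta$ maps $D(L)$ into $D(K^*)$ and $X_n(L)$ into $X_n(K^*)$. Declare $a\sim b$ in $D(L)$ when $\theta(a)\sim\theta(b)$. If $\theta(a)$ lies in the old class of $a'\in D(K)$, put $\beta(a)=\beta(a')$. Otherwise put $\beta(a)=N$. This extends the marking of $K$.

Polynomial relations are preserved by $\theta$. So (M1) holds in $L$, and Step 1 gives (M2) for old classes. Suppose that $x\in X_N(L)$ and that $\theta(x_0)$ lies in a new class. By Step 1, $\theta(x)$ is algebraically independent over $K$, and hence so is $x$. Each $\tilde L_j$ therefore contains at most $k$ entries of $x$. By (i)--(iii), the subtrees $T(x_v)$ contradict ($*$). This proves (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}\textup{(c)}]
Call a system \emph{narrow} if it has a layout on a member of $\mathcal T$. Up to renaming variables, the systems over a field form a set. By Proposition~\ref{prop:extend} and transfinite recursion, every marked field $F$ thus has a marked extension $F^+$ that solves all narrow systems over $F$ that are finitely solvable in $F$. Start from $K_0$, put $K_{\alpha+1}=K_\alpha^+$, and take unions at limit ordinals. Let $K=\bigcup_{\alpha<\omega_1}K_\alpha$.

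For a finitely solvable system over $K$, the coefficients and chosen solutions of its countably many finite subsystems lie in some $K_\alpha$. If the system is narrow, it is solved in $K_{\alpha+1}$. So $K$ has no narrow obstruction. On the other hand, the system
\begin{equation}\label{eq:gamma}
P(x_v)-y_v^2=0,\qquad P(x_v+x_w+q_e)-y_e^2=0,
\end{equation}
indexed by the vertices $v$ and edges $e=vw$ of $\Gamma$, is finitely solvable by Lemma~\ref{lem:seed}. A solution would give a tuple in $X_{\beta(x_0)}(K)$ starting at $x_0$, contrary to (M2). So \eqref{eq:gamma} is an obstruction.

In case (2), this proves that $\ell(K)=2$. In case (1), make \eqref{eq:gamma} elementary. Assign to $x_v$ the vertex $v$ together with its children. Assign $\{v\}$ to the other variables arising from $v$ or from the edge to its parent. This is a layout on the binary tree, which embeds in the Cayley tree of the free group of rank two. Hence $\ell(K)=1$.
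\end{proof}

\section{The Grigorchuk test case}

The first Grigorchuk group $\mathfrak G$ is an infinite periodic group generated by four involutions $a,b,c,d$; see \cite{CAG2}. It has type $3$. By Theorem~\ref{thm:class}, all algebraic automata over $R$ on $\mathfrak G$ have closed image exactly when $R$ is countably compact. By Theorem~\ref{thm:wild}, the memory set $\{1,a,b,c,d\}$ supports complete analytic images. Over $\Z$, non-closedness can be seen from a single formula.

\begin{proposition}
Let $G$ be an infinite group with a finite symmetric generating set $S$. The cellular automaton on $\Z^G$ given by
\[
\tau(x)(g)=(2|S|+1)\,x(g)-2\sum_{s\in S}x(gs)
\]
is injective and has non-closed image.
\end{proposition}

\begin{proof}
If $\tau(x)=0$, then all values of $x$ are even and $\tau(x/2)=0$. Iterating gives $x=0$. Suppose that the image is closed. By the open mapping theorem for Polish groups, the inverse of $\tau$ is continuous on the image. So there is a finite set $\Omega\ni1_G$ such that $\tau(x)|_\Omega=0$ implies $x(1_G)=0$.

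The linear system $\tau(x)|_\Omega=0$, with $x=1$ outside $\Omega$, is strictly diagonally dominant. It therefore has a unique real solution, which is rational. This solution is $x(g)=\mathbb E_g[\lambda^\eta]$, where $\lambda=2|S|/(2|S|+1)$ and $\eta$ is the exit time from $\Omega$ of the simple random walk started at $g$. Since $G$ is infinite, $\eta$ is almost surely finite, so $x(1_G)>0$. Clearing denominators gives a contradiction.
\end{proof}

For $\mathfrak G$, the rule is $9x(g)-2\bigl(x(ga)+x(gb)+x(gc)+x(gd)\bigr)$.

\begin{remark}[Module alphabets]
Proposition~\ref{prop:toaut} multiplies an equation by a switch stored in the configuration. This is not a linear operation, so Theorem~\ref{thm:class} does not classify the modules over a general ring for which all linear automata have closed image. We leave that question open.
\end{remark}

\end{document}
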